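\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the diffusion approximation]{A Short Proof of the Diffusion Approximation for the Linear Boltzmann Equation with Optically Thin Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
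Bardos, Bernard, Golse and Sentis established the diffusion approximation of the linear Boltzmann equation in an optically thick medium containing optically thin inclusions. We derive their theorem, under the same assumptions, from a single statement about stationary transport. Applied to the Laplace transform in time of the solution, this statement gives weak convergence. Applied to its primitive in time, it leads to strong convergence for well prepared data. The second argument does not require the diffusion matrix to be symmetric, which answers a question raised by these authors.
\end{abstract}

\maketitle

\section{Introduction}

The linear Boltzmann equation describes particles, such as photons or neutrons, that fly freely between collisions with a fixed background. When collisions are frequent, the particle density is close to the solution of a diffusion equation. The classical justifications of this fact rest on an expansion in powers of the mean free path \cite{LK,BSS} or on stochastic processes \cite{Pap}, and they need smooth coefficients.

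Bardos, Bernard, Golse and Sentis \cite{BBGS} treated a composite medium in which the scattering kernel is only measurable and may vanish in finitely many inclusions. In the limit the diffusivity of the inclusions is infinite. Their proof, the only one known to us, follows the energy method of \cite{BGPS}. It passes to the limit in the evolution equation by means of an auxiliary unknown depending on two velocities. It uses the Fredholm alternative, a bound on a time derivative, the Ascoli--Arzel\`a theorem and Cessenat's trace theorem. Strong convergence comes from the equality case in a Cauchy--Schwarz inequality, under a hypothesis that makes the diffusion matrix symmetric.

\smallskip
\noindent
{\sc Problem:} to prove the theorems of \cite{BBGS} without these tools, and to decide whether symmetry is needed for strong convergence.

\smallskip
Our approach is to integrate in time before letting the mean free path tend to zero. The Laplace transform and the primitive of the solution both solve a stationary equation with bounded right hand side. The limit of such stationary solutions is found in a few lines (Proposition \ref{P-Stat}). The initial data is part of the right hand side, so neither compactness in time nor an identification of the initial condition is needed. All the geometry is confined to Lemma \ref{L-Geo}, where one observation yields both the Dirichlet condition and the behavior in the inclusions.

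Several ingredients are borrowed. The inequalities of Lemma \ref{L-Coll}, the use of characteristics in the inclusions and the idea of comparing the two energy balances come from \cite{BBGS}; we prove all that we use. The closest precedent for Proposition \ref{P-Stat} is the work of Egger and Schlottbom \cite{ES}, who obtain the stationary diffusion limit by weak compactness for a self-adjoint scattering operator without inclusions; see also \cite{BH}. Passing through the resolvent is the classical idea behind the Trotter--Kato theorem. We refer to \cite{Kurtz} for singular perturbations of semigroups, and to \cite{CtE} for weak convergence of resolvents and semigroups. Kernels without detailed balance are studied, in media without inclusions, in \cite{DGP}.

\section{Presentation of the problem and main results}

\subsection{The scaled linear Boltzmann equation}

Let $\Om\subset\bR^N$ be a bounded $C^1$ domain. Let $B\subset\Om$ be compact, with connected components $B_1,\dots,B_m$, each having a piecewise $C^1$ boundary and lying locally on one side of it. Set $A=\Om\setminus B$. On $\partial A=\partial\Om\cup\partial B$, we write $\sigma$ for the surface measure and $n_x$ for the unit normal pointing out of $A$.

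Let $\mu$ be a Borel probability measure on $\bR^N$ with finite second moment, and put $\la\phi\ra=\int\phi\,d\mu$. We assume that
\begin{equation}\label{Mu}
\la v\ra=0\,,\qquad S:=\la v\otimes v\ra\text{ has smallest eigenvalue }\beta>0\,.
\end{equation}
The scattering kernel $k_\eps(x,v,w)\ge0$ is measurable and satisfies the semi-detailed balance condition
\begin{equation}\label{SDB}
a_\eps(x,v):=\int k_\eps(x,v,w)\,d\mu(w)=\int k_\eps(x,w,v)\,d\mu(w)\,,
\end{equation}
with $a_\eps$ essentially bounded for each $\eps>0$. The collision integral is
$$
\cL_x\phi(v)=\int k_\eps(x,v,w)\big(\phi(v)-\phi(w)\big)\,d\mu(w)\,.
$$
With $\Gamma_-=\{(x,v)\in\partial\Om\times\bR^N:\ v\cdot n_x<0\}$, we consider the problem
\begin{equation}\label{LinB}
\partial_tf_\eps+\frac1\eps v\cdot\nabla_xf_\eps+\frac1{\eps^2}\cL_xf_\eps=0\,,\qquad f_\eps|_{\Gamma_-}=0\,,\qquad f_\eps|_{t=0}=f^{in}
\end{equation}
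in $X:=L^2(\Om\times\bR^N;dx\,d\mu)$. The inner product and norm of $X$ are denoted $(\cdot,\cdot)$ and $\|\cdot\|$, and $L^2(\Om)$ is viewed as a subspace of $X$.

\subsection{Statement of the diffusion approximation}

The assumptions are those of \cite{BBGS}.

\smallskip\noindent
(H1) $\alpha_\eps:=\|a_\eps\|_{L^\infty(B\times\bR^N)}\to0$ as $\eps\to0$.

\smallskip\noindent
(H2) For $x\in A$, the kernel $k_\eps=k_A$ does not depend on $\eps$, and
$$
C_K:=\esssup_{A\times\bR^N}\int\Big(k_A(x,v,w)+\frac1{k_A(x,v,w)}+\frac1{k_A(x,w,v)}\Big)d\mu(w)<\infty\,.
$$
(H3) $\displaystyle\kappa_\eps:=\esssup_{B\times\bR^N}\int\frac{d\mu(w)}{k_\eps(x,v,w)}=o(1/\eps^2)$ as $\eps\to0$.

\smallskip\noindent
(H4) $\mu(\{0\})=0$ and, for each $l$, every $g\in L^2(\partial B_l)$ such that
\begin{equation}\label{Ergo}
g(x+\tau_l(x,v)v)=g(x)\quad\text{for }d\sigma\,d\mu\text{-a.e. }(x,v)\text{ entering }B_l
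\end{equation}
is a.e. constant. Here $(x,v)$ enters $B_l$ if $x\in\partial B_l$ and $v\cdot n_x>0$, and its exit time is $\tau_l(x,v)=\inf\{t>0:\ x+tv\in\partial B_l\}$.

\smallskip
Given a bounded matrix field $M$ on $A$, the limiting problem is
\begin{equation}\label{LimPDE}
\left\{
\begin{aligned}
&\partial_t\rho=\Div_x(M\nabla_x\rho)\ \text{ in }A\,,\qquad\rho=0\ \text{ on }\partial\Om\,,\qquad\rho|_{t=0}=\rho^{in}\,,\\
&\rho=\rho_l(t)\ \text{ on }B_l\,,\qquad|B_l|\,\dot\rho_l=-\int_{\partial B_l}n_x\cdot M\nabla_x\rho\,d\sigma\,,\qquad l=1,\dots,m\,.
\end{aligned}
\right.
\end{equation}
Let $\cH$ be the space of functions in $L^2(\Om)$ that are a.e. constant on each $B_l$, and set
$$
\cV=\cH\cap H^1_0(\Om)\,,\qquad\cE(u,\varphi)=\int_A\nabla\varphi\cdot M\nabla u\,dx\,.
$$
As in \cite[Definition 4.3]{BBGS}, a weak solution of \eqref{LimPDE} is a function $\rho\in C_b(\bR_+;\cH)\cap L^2(\bR_+;\cV)$ with $\partial_t\rho\in L^2(\bR_+;\cV')$ such that
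\begin{equation}\label{LimVP}
\frac d{dt}(\rho,\varphi)+\cE(\rho,\varphi)=0\quad\text{for all }\varphi\in\cV\,,\qquad\rho(0)=\rho^{in}\,.
\end{equation}

Henceforth we assume \eqref{Mu}, \eqref{SDB}, (H1), (H2), and at least one of (H3) and (H4). The first result is the main theorem of \cite{BBGS} (Theorem 2.1 there).

\begin{thm}\label{T-Weak}
Let $f^{in}\in X$.

\noindent
(a) For each $\eps>0$, problem \eqref{LinB} has a unique weak solution $f_\eps\in C_b(\bR_+;X)$.

\noindent
(b) For a.e. $x\in A$, there is a unique $b^*(x,\cdot)\in L^2(\mu)^N$ with $\cL_x^*b^*=v$ and $\la b^*\ra=0$.

\noindent
(c) For a.e. $x\in A$, the matrix $M_{ij}(x):=\la b_i^*(x,\cdot)v_j\ra$ satisfies
$$
|M_{ij}(x)|\le2C_K\|v_i\|_{L^2(\mu)}\|v_j\|_{L^2(\mu)}\,,\qquad\xi\cdot M(x)\xi\ge\frac{\beta}{2C_K}|\xi|^2\quad\text{for all }\xi\in\bR^N.
$$
(d) As $\eps\to0$, one has $f_\eps\to\rho$ weakly-* in $L^\infty(\bR_+;X)$, where $\rho$ is the unique weak solution of \eqref{LimPDE} with
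$$
\rho^{in}=\la f^{in}\ra\ \text{ on }A\,,\qquad\rho^{in}=\frac1{|B_l|}\int_{B_l}\la f^{in}\ra\,dx\ \text{ on }B_l\,.
$$
\end{thm}

Observe that $\rho^{in}$ is the orthogonal projection of $f^{in}$ on $\cH$. In the next statement, $b(x,\cdot)\in L^2(\mu)^N$ is the solution of $\cL_xb=v$ with $\la b\ra=0$, constructed in section \ref{S-Coll}.

\begin{thm}\label{T-Strong}
If $f^{in}=\rho^{in}\in\cH$, then, as $\eps\to0$, one has $f_\eps(t)\to\rho(t)$ strongly in $X$ for every $t\ge0$, and
$$
\frac1\eps\big(f_\eps-\la f_\eps\ra\big)\to-b\cdot\nabla_x\rho\quad\text{strongly in }L^2(\bR_+\times A\times\bR^N;dt\,dx\,d\mu)\,.
$$
If moreover $\cL_xb^*=v$ on $A$, then $b=b^*$ and $M$ is symmetric.
\end{thm}

\subsection{Remarks on Theorems \ref{T-Weak} and \ref{T-Strong}}

Theorem 2.2 of \cite{BBGS} is the case $\cL_xb^*=v$ of Theorem \ref{T-Strong}, and the case of a nonsymmetric $M$ is left open there. That case does occur. If $\mu$ is uniform on the unit sphere and $k_A=1+v\cdot Jw$, with $J\ne0$ skew-symmetric of norm less than $1$, then $M=(NI-J)^{-1}$.

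Three points of the statements in \cite{BBGS} are made explicit above. First, $\tau_l$ is introduced there as the exit time from $B_l$. Accordingly we read \eqref{Ergo} as a condition on entering pairs, which are those reached by the method of characteristics. Second, the sign of the flux in \eqref{LimPDE} is the one dictated by \eqref{LimVP} for our orientation of $n_x$. Third, the convergence of the first order term is printed on $\Om$ in \cite[Theorem 2.2]{BBGS}, but $b^*$ is defined on $A$ only, and both the proof and the comments there concern $A$.

\section{The collision integral and the diffusion matrix}\label{S-Coll}

\subsection{Properties of $\cL_x$}

\begin{lem}\label{L-Coll}
For a.e. $x\in\Om$, the operator $\cL_x$ is bounded on $L^2(\mu)$, uniformly in $x$. It satisfies $\cL_x1=0$, $\la\cL_x\phi\ra=0$ and $\la\phi\cL_x\phi\ra\ge0$. Moreover
\begin{equation}\label{TwoIneq}
\la(\cL_x\phi)^2\ra\le2\alpha\la\phi\cL_x\phi\ra\,,\qquad\la(\phi-\la\phi\ra)^2\ra\le2\kappa\la\phi\cL_x\phi\ra
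\end{equation}
whenever the constants $\alpha$ and $\kappa$ bound $a_\eps(x,\cdot)$ and $\int d\mu(w)/k_\eps(x,\cdot,w)$ respectively.
\end{lem}

\begin{proof}
By \eqref{SDB}, both marginals of the measure $d\nu=k_\eps(x,v,w)\,d\mu(v)d\mu(w)$ equal $a_\eps\,d\mu$. Hence
$$
I:=\iint(\phi(v)-\phi(w))^2d\nu\le4\alpha\la\phi^2\ra\,,\qquad\iint(\psi(v)-\psi(w))\,d\nu=0\quad\text{for }\psi\in L^1(\mu)\,.
$$
The choice $\psi=\phi$ gives $\la\cL_x\phi\ra=0$. The choice $\psi=\phi^2$, with the identity $2p(p-q)=(p-q)^2+p^2-q^2$, gives $2\la\phi\cL_x\phi\ra=I$. Finally, the Cauchy--Schwarz inequality in $w$ gives $\la(\cL_x\phi)^2\ra\le\alpha I$ and $\la(\phi-\la\phi\ra)^2\ra\le\kappa I$.
\end{proof}

We write $L_\eps$ for the bounded operator on $X$ acting as $\cL_x$ at each $x$. The operator $L_A:=\indc_AL_\eps$ does not depend on $\eps$. Set
$$
X_0=\{h\in X:\ \la h\ra=0\,,\ h=0\text{ on }B\}\,.
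$$

\subsection{Proof of Theorem \ref{T-Weak} (b)--(c)}

For a.e. $x\in A$, \eqref{TwoIneq} holds with $\alpha=\kappa=C_K$. Thus $\cL_x$ and $\cL_x^*$ map the space of mean zero functions into itself, and they are coercive on it with constant $1/(2C_K)$. By the Lax--Milgram lemma they are invertible on this space, with inverses of norm at most $2C_K$. Since $\la v\ra=0$, this defines $b$ and $b^*$ uniquely, and proves (b) and the first bound in (c). For the same reason $L_A$ and $L_A^*$ are coercive and invertible on $X_0$, so that $b$ and $b^*$ are jointly measurable. Next,
\begin{equation}\label{Mb}
M_{ij}=\la b_i^*\,\cL_xb_j\ra=\la v_ib_j\ra\,.
\end{equation}
With $\phi=\xi\cdot b$, the first inequality in \eqref{TwoIneq} gives the second bound in (c):
$$
\xi\cdot M\xi=\la\phi\cL_x\phi\ra\ge\frac{\la(\xi\cdot v)^2\ra}{2C_K}\ge\frac{\beta|\xi|^2}{2C_K}\,.
$$
If $\cL_xb^*=v$, then $b=b^*$ by uniqueness, and $M_{ij}=\la b_iv_j\ra=M_{ji}$ by \eqref{Mb}. This is the last assertion of Theorem \ref{T-Strong}.\qed

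\smallskip
The first order term and its expected limit are given by two bounded operators, $Q_\eps:X\to X_0$ and $Q:\cV\to X_0$, defined by
$$
Q_\eps u=\frac1\eps\indc_A(u-\la u\ra)\,,\qquad Qu=-\indc_A\,b\cdot\nabla u\,.
$$
By the definition of $b$ and \eqref{Mb}, all $u,\varphi\in\cV$ satisfy
\begin{equation}\label{Q}
L_AQu=-v\cdot\nabla u\,,\qquad-(Qu,v\cdot\nabla\varphi)=\cE(u,\varphi)\,,\qquad(L_AQu,Qu)=\cE(u,u)\,.
\end{equation}

\section{Existence and uniqueness theory}

\subsection{Proof of Theorem \ref{T-Weak} (a)}

For $v\ne0$, a \emph{chord} is a connected component $\{x+sv:\ 0<s<\ell\}$ of the intersection of $\Om$ with a line parallel to $v$. Let $T$ be the operator $v\cdot\nabla_x$ on $X$ with the absorbing boundary condition. Explicitly, $u\in D(T)$ and $Tu=z$ mean that $u,z\in X$ and that
\begin{equation}\label{DefT}
u(x+sv,v)=\int_0^sz(x+s'v,v)\,ds'\quad\text{for a.e. }s\in(0,\ell)
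\end{equation}
on the chords of a.e. line parallel to $v$, for $\mu$-a.e. $v\ne0$; for $v=0$ we require $z=0$. Integration by parts along chords gives
\begin{equation}\label{Green}
(Tu,u)\ge0\,,\qquad(Tu,\varphi)=-(u,v\cdot\nabla\varphi)
\end{equation}
for $\varphi\in C_c^\infty(\Om)$, hence for $\varphi\in H^1_0(\Om)$. For $z\in X$, the equation $u+Tu=z$ is solved on each chord by $u(x+sv,v)=\int_0^se^{s'-s}z(x+s'v,v)\,ds'$. Thus $T$ is maximal monotone, and in particular closed. Since $L_\eps$ is bounded and monotone,
$$
G_\eps:=\frac1\eps T+\frac1{\eps^2}L_\eps\,,\qquad D(G_\eps)=D(T)\,,
$$
is maximal monotone as well. By the Hille--Yosida theorem, $-G_\eps$ generates a contraction semigroup on $X$.

As in \cite{BBGS}, weak solutions of \eqref{LinB} are understood in the sense of semigroup theory. They are the functions $f_\eps\in C_b(\bR_+;X)$ such that
\begin{equation}\label{Mild}
\int_0^tf_\eps\,ds\in D(T)\quad\text{and}\quad G_\eps\int_0^tf_\eps\,ds=f^{in}-f_\eps(t)\qquad\text{for all }t\ge0\,.
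\end{equation}
The orbit $f_\eps(t)=e^{-tG_\eps}f^{in}$ is the only such function \cite[Proposition II.6.4]{EN}, which proves (a).\qed

\smallskip
For $\lambda>0$, the Laplace transform $\hat f_\eps(\lambda)=\int_0^\infty e^{-\lambda t}f_\eps(t)\,dt$ equals $(\lambda+G_\eps)^{-1}f^{in}$ \cite[Theorem II.1.10]{EN}, so that
\begin{equation}\label{Res}
\hat f_\eps(\lambda)\in D(T)\quad\text{and}\quad G_\eps\hat f_\eps(\lambda)=f^{in}-\lambda\hat f_\eps(\lambda)\,.
\end{equation}
By \eqref{Green} and Lemma \ref{L-Coll}, each $u\in D(T)$ satisfies
\begin{equation}\label{Diss}
(G_\eps u,u)\ge\frac1{\eps^2}(L_\eps u,u)\ge(L_AQ_\eps u,Q_\eps u)\,.
\end{equation}
Differentiating $\|f_\eps(t)\|^2$ when $f^{in}\in D(T)$, and arguing by density in general, we obtain
\begin{equation}\label{Entropy}
\|f_\eps(t)\|^2+2\int_0^t(L_AQ_\eps f_\eps,Q_\eps f_\eps)\,ds\le\|f^{in}\|^2.
\end{equation}

\subsection{The diffusion problem}

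The space $\cV$ is dense in $\cH$. Indeed it contains $C_c^\infty(A)$ and, for each $l$, a smooth function equal to $1$ on $B_l$ and to $0$ on the other inclusions. The form $\cE$ is bounded and coercive on $\cV$, by Theorem \ref{T-Weak} (c) and the Poincar\'e inequality.

For such a form, not necessarily symmetric, Lions' theorem \cite[Theorem 10.9]{Brezis} gives for each $\rho^{in}\in\cH$ and $t_0>0$ a unique solution of \eqref{LimVP} in $C([0,t_0];\cH)\cap L^2(0,t_0;\cV)\cap H^1(0,t_0;\cV')$. Testing with $\rho$ gives
\begin{equation}\label{Energy}
\|\rho(t)\|^2+2\int_0^t\cE(\rho,\rho)\,ds=\|\rho^{in}\|^2.
\end{equation}
Hence $\rho\in C_b(\bR_+;\cH)\cap L^2(\bR_+;\cV)$, and $\partial_t\rho\in L^2(\bR_+;\cV')$ by \eqref{LimVP}. So \eqref{LimPDE} has a unique weak solution. The function $\|\rho(t)\|$ is nonincreasing and square integrable, so it tends to $0$ as $t\to\infty$.

\section{Diffusion approximation: proof of Theorems \ref{T-Weak} (d) and \ref{T-Strong}}

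\subsection{The stationary limit}

\begin{lem}\label{L-Geo}
Let $u\in D(T)$ be independent of $v$ on $A$, with $Tu=0$ on $B$. If $u$ is independent of $v$ on $B$, or if (H4) holds, then $u\in\cV$.
\end{lem}

\begin{proof}
If $u$ is independent of $v$ on an open set $O\subset\Om$, then
\begin{equation}\label{Grad}
\nabla u=S^{-1}\la v\,Tu\ra\in L^2(O)\,,\qquad\text{so that }u\in H^1(O)\,.
\end{equation}
This applies to $O=A$. Let $g$ be the trace of $u|_A$ on $\partial A$. For $\mu$-a.e. $v\ne0$ and a.e. line parallel to $v$, formula \eqref{DefT} makes $u(\cdot,v)$ continuous on each closed chord. By Lemma \ref{L-Lines} (b), \emph{this continuous function equals $g$ wherever the line meets $\partial A$}. We use this twice, and pass between null sets of lines and null sets of $\partial A$ by Lemma \ref{L-Lines} (a).

First, $u(\cdot,v)$ vanishes at the initial point of each chord, so $g(x)=0$ for $d\sigma\,d\mu$-a.e. $(x,v)\in\Gamma_-$. By \eqref{Mu}, the set $\{v:\ v\cdot n_x<0\}$ has positive measure for every $x\in\partial\Om$. Hence $g=0$ a.e. on $\partial\Om$.

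Second, assume (H4). Since $Tu=0$ on $B_l$, the function $u(\cdot,v)$ is constant on each segment along which the line crosses $B_l$. Thus $g$ satisfies \eqref{Ergo}. By (H4), applied to the bounded function $\arctan g$, the trace $g$ is a.e. equal to a constant $c_l$ on $\partial B_l$. For $v\ne0$, a.e. point of $B_l$ lies on one of these segments, and $\mu(\{0\})=0$. Therefore $u=c_l$ a.e. on $B_l\times\bR^N$.

Under either hypothesis, $u$ is now independent of $v$ on all of $\Om$. By \eqref{Grad} with $O=\Om$, one has $u\in H^1(\Om)$ and $\nabla u=0$ on $B$. So $u$ is constant on each $B_l$. Its trace on $\partial\Om$ is $g=0$, whence $u\in\cV$.
\end{proof}

\begin{prop}\label{P-Stat}
Let $\eps\to0$ along a sequence, and let $u_\eps\in D(T)$ be such that $u_\eps\wto u$ in $X$ and $G_\eps u_\eps$ is bounded in $X$. Then
$$
u\in\cV\,,\qquad Q_\eps u_\eps\wto Qu\ \text{ in }X\,,\qquad(G_\eps u_\eps,\varphi)\to\cE(u,\varphi)\ \text{ for all }\varphi\in\cV\,.
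$$
\end{prop}

\begin{proof}
By \eqref{Diss}, $2(L_\eps u_\eps,u_\eps)\le C\eps^2$ for some constant $C$. Then \eqref{TwoIneq} gives
$$
\|Q_\eps u_\eps\|^2\le CC_K\,,\qquad\|\indc_BL_\eps u_\eps\|^2\le C\eps^2\alpha_\eps\,,\qquad\|\indc_B(u_\eps-\la u_\eps\ra)\|^2\le C\eps^2\kappa_\eps\,.
$$
The first bound shows that $u$ is independent of $v$ on $A$. Under (H3), the third shows the same on $B$. By the second bound and (H1),
$$
Tu_\eps+L_AQ_\eps u_\eps=\eps G_\eps u_\eps-\frac1\eps\indc_BL_\eps u_\eps\to0\quad\text{in }X\,.
$$
Let $h\in X_0$ be a weak limit point of $Q_\eps u_\eps$. The graph of $T$ is a closed subspace, hence weakly closed. So $u\in D(T)$ and $Tu=-L_Ah$, which vanishes on $B$. By Lemma \ref{L-Geo}, $u\in\cV$. Then $L_Ah=-v\cdot\nabla u=L_AQu$ by \eqref{Q}, and $h=Qu$ because $L_A$ is injective on $X_0$. Hence $Q_\eps u_\eps\wto Qu$.

Finally, let $\varphi\in\cV$. Since $\la L_\eps u_\eps\ra=0$, $\la v\ra=0$ and $\nabla\varphi=0$ on $B$, \eqref{Green} and \eqref{Q} give
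$$
(G_\eps u_\eps,\varphi)=-\frac1\eps(u_\eps,v\cdot\nabla\varphi)=-(Q_\eps u_\eps,v\cdot\nabla\varphi)\to-(Qu,v\cdot\nabla\varphi)=\cE(u,\varphi)\,.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{T-Weak} (d)}

The family $f_\eps$ is bounded in $L^\infty(\bR_+;X)$. Let $f$ be its weak-* limit along a sequence $\eps\to0$, and fix $\lambda>0$. Then $\hat f_\eps(\lambda)\wto\hat f(\lambda)$, and \eqref{Res} shows that Proposition \ref{P-Stat} applies. Thus $u=\hat f(\lambda)$ belongs to $\cV$ and satisfies
$$
\lambda(u,\varphi)+\cE(u,\varphi)=(f^{in},\varphi)=(\rho^{in},\varphi)\quad\text{for all }\varphi\in\cV\,.
$$
This coercive problem has at most one solution in $\cV$, and $\hat\rho(\lambda)$ is a solution by \eqref{LimVP}. So $\hat f(\lambda)=\hat\rho(\lambda)$ for all $\lambda>0$. The Laplace transform is injective on bounded functions, so $f=\rho$. As the limit does not depend on the sequence, the whole family converges.\qed

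\subsection{Proof of Theorem \ref{T-Strong}}\mbox{}

\step{Step 1: weak convergence.}
Fix $t\ge0$. By Theorem \ref{T-Weak} (d) and \eqref{Mild}, Proposition \ref{P-Stat} applies to $u_\eps=\int_0^tf_\eps\,ds$, with $u=\int_0^t\rho\,ds$. Together with \eqref{LimVP}, it gives
\begin{equation}\label{Pointwise}
(f_\eps(t),\varphi)\to(\rho^{in},\varphi)-\cE(u,\varphi)=(\rho(t),\varphi)
\end{equation}
for $\varphi\in\cV$. By density, $(f_\eps(t),\varphi)\to(\rho(t),\varphi)$ for all $\varphi\in\cH$. The proposition also gives $\int_0^tQ_\eps f_\eps\,ds\wto\int_0^tQ\rho\,ds$. By \eqref{Entropy}, $Q_\eps f_\eps$ is bounded in $L^2(\bR_+;X_0)$. Step functions are dense in this space, so $Q_\eps f_\eps\wto Q\rho$ there.

\step{Step 2: convergence of norms.}
The symmetric part of $L_A$ is bounded and coercive on $X_0$. Hence $\|h\|_*^2:=2\int_0^\infty(L_Ah,h)\,dt$ defines an equivalent Hilbert norm on $L^2(\bR_+;X_0)$. Let $t\to\infty$ in \eqref{Entropy} and \eqref{Energy}, and use the last identity in \eqref{Q}. Since $f^{in}=\rho^{in}$, we find
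$$
\|Q_\eps f_\eps\|_*\le\|\rho^{in}\|=\|Q\rho\|_*\,.
$$
With Step 1, this shows that $Q_\eps f_\eps\to Q\rho$ strongly, which is the second convergence in the theorem. For fixed $t$, the integral in \eqref{Entropy} therefore converges to the integral in \eqref{Energy}, and $\limsup\|f_\eps(t)\|\le\|\rho(t)\|$. Taking $\varphi=\rho(t)\in\cH$ in Step 1, we conclude that
$$
\limsup_{\eps\to0}\|f_\eps(t)-\rho(t)\|^2\le\|\rho(t)\|^2-2\|\rho(t)\|^2+\|\rho(t)\|^2=0\,.
$$
The last assertion of the theorem was proved in section \ref{S-Coll}.\qed

\section{Conclusions}

Both theorems follow from Proposition \ref{P-Stat}. Symmetry plays no part, because the first order term is identified from the equation $L_Ah=-v\cdot\nabla u$ before any energies are compared. This equation involves $b$ rather than $b^*$, and the dissipation of its solution is exactly $\cE(u,u)$.

Step 1 in the proof of Theorem \ref{T-Strong} does not use the assumption $f^{in}\in\cH$. So the first order term converges weakly on $A$ for all initial data in $X$. Like the proof in \cite{BBGS}, ours relies on weak compactness and gives no rate of convergence.

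\appendix
\section{An auxiliary lemma on lines and traces}

The boundary $\partial A$ has finite surface measure. Near $\sigma$-a.e. point it is a $C^1$ hypersurface with $A$ on one side; we call such points regular. The trace of a function in $H^1(A)$ is defined near each regular point, hence $\sigma$-a.e. Fix $v\ne0$, and call a regular point $x$ transversal if $v\cdot n_x\ne0$. Lines parallel to $v$ are measured by the Lebesgue measure on $v^\perp$.

\begin{lem}\label{L-Lines}
(a) Almost every line parallel to $v$ meets $\partial A$ in finitely many points, all transversal. A Borel set of transversal points is $\sigma$-negligible if and only if a.e. such line avoids it.

\noindent
(b) Let $u\in H^1(A)$ have trace $g$. On a.e. line parallel to $v$, the essential limit of $u$ from within $A$ at each point $x\in\partial A$ is $g(x)$.
\end{lem}

\begin{proof}
The area formula \cite[\S3.2]{Federer}, for the orthogonal projection on $v^\perp$, states that
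$$
\int_E|v\cdot n_x|\,d\sigma(x)=|v|\int_{v^\perp}\#\big(E\cap(y+\bR v)\big)\,dy
$$
for Borel sets $E\subset\partial A$. This implies (a).

For (b), cover the transversal points by countably many cylinders with axis $v$ in which $\partial A$ is a $C^1$ graph over $v^\perp$. For $x$ on this graph, and small $s$ such that $x+sv\in A$, one has
$$
u(x+sv)=g(x)+\int_0^sv\cdot\nabla u(x+s'v)\,ds'
$$
if $u$ is smooth up to the boundary. By density and continuity of the trace, the identity holds for a.e. $(x,s)$ if $u\in H^1(A)$. Let $s\to0$ and use (a).
\end{proof}

\end{document}
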